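\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\RR{\mathbb R}
\newcommand\Dom{\operatorname{Dom}}
\newcommand\dv{\operatorname{div}}
\newcommand\sub{\mathrm{sub}}

\begin{document}
\title[Egorov's theorem for transversally elliptic operators]
{An elementary proof of Egorov's theorem for transversally elliptic
operators on foliated manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kordyukov's version of Egorov's theorem on compact foliated
manifolds using only the basic pseudodifferential calculus. A short
induction on eigensections replaces the construction of complex
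powers, and Fourier integral operators are not needed.
\end{abstract}
\maketitle

\section*{Introduction}

Let $P$ be a positive elliptic pseudodifferential operator of order
one on a compact manifold. By Egorov's theorem \cite{egorov},
conjugation by $e^{itP}$ preserves the pseudodifferential operators
and moves their principal symbols along the bicharacteristics of $P$.

Kordyukov \cite{mpag} extended this result to foliations. The
observables are then transversal pseudodifferential operators, and the
generator is $\Lambda=(D^2+I)^{1/2}$, where $D$ is only transversally
elliptic. The main difficulty is that $\Lambda$ need not be
pseudodifferential. His proof has three parts. A parametrix for the
resolvent and a contour integral, following \cite{noncom}, give
$\Lambda=P+R$ with $P$ elliptic and $R$ harmless. The theorem for $P$
is obtained from the Fourier integral representation of $e^{itP}$ and
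the composition theorem for Fourier integral operators. Finally, the
groups $e^{itP}$ and $e^{it\Lambda}$ are compared. The formula for the
principal symbol was later extended to vector bundles in \cite{dirac}.

In this paper we prove the same theorem without these three steps. Let
$P$ be a positive elliptic operator whose square agrees with $D^2+I$
near the conormal bundle of the foliation, and put $R=\Lambda-P$. If
$Pe=\lambda e$, then for any observable $K$
\[
(\Lambda+\lambda)RKe=(\Lambda^2-P^2)Ke-R[P,K]e .
\]
Here $(\Lambda^2-P^2)K$ is smoothing, $[P,K]$ is an observable of the
same order as $K$, and $\Lambda+\lambda\geq\lambda$. So any polynomial
bound for $RKe$, valid for all $K$, improves itself by a factor
$\lambda^{-1}$. Thus $[\Lambda,K]$ may be replaced by $[P,K]$, and
what remains is to solve ordinary differential equations in a
coordinate chart. The group $e^{itP}$ never appears.

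The closest argument known to us is in \cite[Section 3]{trace}. There
the identity $\Lambda^2-P^2=R\Lambda+PR$ is used to strengthen a
smoothing property of $R$ that is first obtained from complex powers.
Our observation is that this identity and positivity already imply the
required property. The other ingredients are known. The operator $P$
comes from H\"ormander's approximate square root construction, and the
use of transport equations follows the textbook proof of the classical
theorem \cite{Taylor}. Lemmas~\ref{l:product} and \ref{l:comm} appear
in \cite{dirac} and go back to \cite{GS79,noncom}. We prove them here
too.

Section 1 contains the definitions and the statement, and Section 2
the proof.

\section{Preliminaries and main results}

Let $(M,\cF)$ be a compact foliated manifold of dimension $n=p+q$ with
leaves of dimension $p$, and let $E$ be a Hermitian vector bundle on
$M$. Operators act on half-densities with values in $E$, and all
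symbols are classical.

We use the standard calculus with smooth parameters
\cite[Section 18.1]{H3}, \cite[Chapter I]{Shubin}: products, adjoints,
reduction of amplitudes to symbols, changes of variables, asymptotic
sums and $L^2$-boundedness in order zero. We also use two of its
standard consequences. The inverse of an invertible elliptic operator
is pseudodifferential. A symmetric first order operator with positive
principal symbol has an orthonormal basis of smooth eigensections,
with eigenvalues tending to $+\infty$.

\subsection{Transverse pseudodifferential calculus}\label{s:calculus}

Let $\tilde N^*\cF$ be the conormal bundle of $\cF$ without its zero
section. In a foliated chart with coordinates
$z=(x,y)\in I^p\times I^q$, $I=(0,1)$, and dual coordinates
$\zeta=(\xi,\eta)$, it is the set $\xi=0$, $\eta\neq0$. The level sets
of $(y,\eta)$ define a foliation $\cF_N$ on it. A function on
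$\tilde N^*\cF$ is \emph{holonomy invariant} if it is constant on the
leaves of $\cF_N$. The holonomy groupoid $G_{\cF_N}$ consists of the
pairs $(\gamma,\nu)$, where $\gamma$ is the holonomy class of a
leafwise path in $M$ and $\nu\in\tilde N^*\cF$ lies over its endpoint.

Two foliated charts, with coordinates $z=(x,y)$ and $z'=(x',y')$, are
\emph{compatible} if any two points with $y=y'$ are joined by a
leafwise path whose holonomy is the identity in the transverse
coordinates. Such a pair gives a conic chart $W\subset G_{\cF_N}$ with
coordinates $(x,x',y,\eta)$, and these charts cover $G_{\cF_N}$.
Trivialize $E$ over both charts. An \emph{elementary operator} of
order $m$ in $W$ is an operator with kernel
\begin{equation}\label{e:kernel}
(2\pi)^{-q}\int e^{i(y-y')\eta}a(z,z',\eta)\,d\eta ,
\end{equation}
where $a$ is a matrix amplitude of order $m$, compactly supported in
$(z,z')$. This is a pseudodifferential operator in $y$ with parameters
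$x,x'$. Modulo smoothing operators, it is determined by its
\emph{complete symbol}
\begin{equation}\label{e:reduce}
k(x,x',y,\eta)\sim\sum_\beta\frac1{\beta!}\,
\partial_\eta^\beta(-i\partial_{y'})^\beta a\big|_{y'=y}
\sim\sum_{j\geq0}k_j ,
\end{equation}
where $k_j$ is homogeneous of degree $m-j$. The closure of the union
of the supports of the $k_j$ is the \emph{microsupport} of the
operator. It is a conic subset of $W$ with compact base. By asymptotic
summation, every sequence $k_j$ supported in such a set comes from an
elementary operator.

The class $\Psi^{m,-\infty}(M,\cF,E)$ of \cite{noncom} consists of the
finite sums of elementary operators of order $m$ and smoothing
operators. The principal symbol of such a sum is the sum of the
leafwise half-densities $k_0|dx|^{1/2}|dx'|^{1/2}$ on $G_{\cF_N}$.

We shall need families depending on $t$ in a compact interval $J$. Let
$\Psi^m_W$ denote the families of the form \eqref{e:kernel}, with $t$
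as an additional base variable of the amplitude, plus kernels smooth
on $J\times M\times M$. Single operators are regarded as constant
families. This class is stable under $\partial_t$. The calculus in the
variable $y$ gives two further properties of any $K\in\Psi^m_W$.

\smallskip
(a) $K^*$ belongs to the same class for the reversed pair of charts.
Both $K$ and $K^*$ preserve smooth sections, and so act on
distributions. If $m\leq0$, then $K(t)$ is a norm smooth family of
bounded operators in $L^2$.

\smallskip
(b) If the microsupport of $K$ lies in a second chart $\tilde W$, then
$K\in\Psi^m_{\tilde W}$, with the same microsupport and principal
symbol.

\smallskip\noindent
To see (b), localize the amplitude by a partition of unity. The change
of coordinates is then a change of $x$ and $x'$ with $y$ and $y'$
fixed, followed by $y=\psi(\tilde y)$, $y'=\psi(\tilde y')$. The same
$\psi$ occurs twice by compatibility. The first step, like a change of
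trivialization, only alters the amplitude, and it transforms $k_0$ as
a half-density in $(x,x')$. The second is the usual change of
variables in a pseudodifferential operator.

\subsection{Transverse bicharacteristic flow}

From now on, $D\in\Psi^1(M,E)$ is formally self-adjoint and
transversally elliptic, that is, its principal symbol is invertible on
$\tilde N^*\cF$. We assume that the principal symbol $a_2$ of
\[
A=D^2+I
\]
is scalar and that its restriction to $\tilde N^*\cF$ is holonomy
invariant. Note that $a_2\geq0$, with strict inequality on
$\tilde N^*\cF$.

Let $\tilde p>0$ be homogeneous of degree one on $T^*M\setminus0$ and
equal to $\sqrt{a_2}$ near $\tilde N^*\cF$. In a foliated chart put
\[
\rho(y,\eta)=\tilde p(x,y,0,\eta),\qquad
v=\partial_\xi\tilde p(x,y,0,\eta).
\]
For a compatible pair, a prime marks the corresponding quantity in the
second chart, evaluated at $(x',y,0,\eta)$. Holonomy invariance says
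that $\rho$ does not depend on $x$ and that $\rho'=\rho$. Hence the
Hamiltonian flow of $\tilde p$ preserves $\tilde N^*\cF$ and takes
leaves of $\cF_N$ to leaves. Acting on leafwise paths, it induces a
flow $F_t$ on $G_{\cF_N}$, which commutes with dilations and preserves
$\rho$. Its generator in $W$ is
\[
X=v\cdot\partial_x+v'\cdot\partial_{x'}
+\rho_\eta\cdot\partial_y-\rho_y\cdot\partial_\eta .
\]
The \emph{transverse bicharacteristic flow} is the pull-back $F_t^*$
on leafwise half-densities $k|dx|^{1/2}|dx'|^{1/2}$. It is generated
by the Lie derivative
\[
\cL_Xk=Xk+\tfrac12(\dv_xv+\dv_{x'}v')\,k .
\]

\subsection{Egorov's theorem}

The operator $D$ is essentially self-adjoint on $C^\infty(M,E)$
\cite{noncom}, so the spectral theorem defines
\[
\Lambda=\langle D\rangle=(D^2+I)^{1/2},\qquad
\Phi_t(K)=e^{it\Lambda}Ke^{-it\Lambda}.
\]
Put $\|u\|_r=\|\Lambda^ru\|_{L^2}$ and
$\cH^\infty=\bigcap_r\Dom\Lambda^r\supset C^\infty(M,E)$. On its
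domain, $\Lambda^{2N}$ agrees with $A^N$ applied in the sense of
distributions. If $K$ is unbounded, we regard $K$ and $\Phi_t(K)$ as
maps $\cH^\infty\to L^2$; this is justified by \eqref{e:order} below.

The class $\cL^1(\cH^{-\infty},\cH^\infty)$ consists of the operators
$T$ for which all the $\Lambda^rT\Lambda^s$ extend to trace class
operators. It is a Fr\'echet space under the trace norms of
$\Lambda^rT\Lambda^r$, $r=0,2,4,\dots$. We call a smooth family in
this space \emph{negligible}. A smooth family $T(t)$ of smoothing
operators is negligible, since $A^NT(t)A^N$ is again such a family.
Adjoints and primitives of negligible families are negligible. If
$T(t)$ is negligible, so are $\Phi_{\pm t}(T(t))$, because
$e^{it\Lambda}\Lambda^{-N-1}$ is $C^N$ in the operator norm.

The subprincipal symbol of an operator with complete symbol
$b_l+b_{l-1}+\cdots$ is
$b_{l-1}-\frac1{2i}\partial_z\cdot\partial_\zeta b_l$. We can now
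state the main theorem of \cite{mpag}.

\begin{thm}\label{t:main}
Let $D$ be as above, and let $K\in\Psi^{m,-\infty}(M,\cF,E)$.

\smallskip
\textup{(1)} There are operators $K(t)\in\Psi^{m,-\infty}(M,\cF,E)$,
$t\in\RR$, for which $\Phi_t(K)-K(t)$ is a smooth family in
$\cL^1(\cH^{-\infty},\cH^\infty)$.

\smallskip
\textup{(2)} Suppose that $E$ is the trivial line bundle and that
$D^2$ has zero subprincipal symbol. If $K$ has principal symbol $k$,
then $K(t)$ has principal symbol $F_t^*k$.
\end{thm}

\section{Proof of the main theorem}

\subsection{Computations with symbols}

We say that a pseudodifferential operator \emph{vanishes near
$\tilde N^*\cF$} if it has order $-\infty$ in a conic neighborhood of
this set.

\begin{lem}\label{l:product}
If $K\in\Psi^m_W$ and $B\in\Psi^l(M,E)$, then
$BK,KB\in\Psi^{m+l}_W$. Their amplitudes have the respective
expansions
\begin{equation}\label{e:product}
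\sum_\alpha\frac1{\alpha!}\,\partial_\zeta^\alpha b(z,0,\eta)\,
(-i\partial_z)^\alpha a,\qquad
\sum_\alpha\frac1{\alpha!}\,(i\partial_{z'})^\alpha
\bigl(a\,\partial_\zeta^\alpha b(z',0,\eta)\bigr),
\end{equation}
where $a$ is the amplitude of $K$ and $b$ is the complete symbol of
$B$ in the relevant chart. In particular, the microsupport does not
grow, and both products are smoothing if $B$ vanishes near
$\tilde N^*\cF$.
\end{lem}

\begin{proof}
By pseudolocality and (a), we may assume that the kernel of $B$ is
compactly supported in the relevant chart. With $\zeta=(0,\eta)$, the
two amplitudes are then
\begin{gather*}
(2\pi)^{-n}\iint e^{i(z-w)\theta}\,b(z,\zeta+\theta)\,a(w,z',\eta)
\,dw\,d\theta,\\
(2\pi)^{-n}\iint e^{i(w-z')\theta}\,a(z,w,\eta)\,b(w,\zeta+\theta)
\,dw\,d\theta .
\end{gather*}
Taylor's formula for $b$ at $\theta=0$ gives \eqref{e:product}. Indeed,
by Peetre's inequality the $N$th Taylor remainder and its derivatives
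in the base variables are
$O(\langle\eta\rangle^{l-N}\langle\theta\rangle^{N+|l-N|})$.
Integration by parts in $w$ supplies any negative power of
$\langle\theta\rangle$, so the remainder contributes
$O(\langle\eta\rangle^{m+l-N})$. Derivatives are estimated in the same
way, each $\partial_\eta$ gaining a factor $\langle\eta\rangle^{-1}$.
\end{proof}

\begin{lem}\label{l:root}
There is a self-adjoint elliptic operator $P\in\Psi^1(M,E)$ with
scalar principal symbol $\tilde p>0$ such that $P\geq I$ and $A-P^2$
vanishes near $\tilde N^*\cF$.
\end{lem}

\begin{proof}
Choose $Q\in\Psi^1(M,E)$ with scalar principal symbol, vanishing near
$\tilde N^*\cF$ and elliptic on the zero set of $a_2$. The principal
symbol of $A+Q^*Q$ is then $\tilde p^2$ with $\tilde p>0$. Start with
a symmetric $P$ with principal symbol $\tilde p$. If the error
$A+Q^*Q-P^2$ has order $1-j$, $j\geq0$, and principal symbol $s$, add
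to $P$ a symmetric operator with principal symbol $s/(2\tilde p)$.
This lowers the order of the error by one, so asymptotic summation
makes the error smoothing. Finally, replace the finitely many
eigenvalues of $P$ below $1$ by $1$, which changes $P$ by a smoothing
operator.
\end{proof}

We fix this $P$ and denote its subprincipal symbol by $p_\sub$. By the
product formula, $P^2$ has subprincipal symbol $2\tilde p\,p_\sub$.
Therefore $p_\sub=0$ on $\tilde N^*\cF$ under the assumptions of
Theorem~\ref{t:main}(2).

\begin{lem}\label{l:comm}
If $K\in\Psi^m_W$ has complete symbol $k$, then $i[P,K]\in\Psi^m_W$,
with complete symbol $\sum_{l\geq0}L_lk$. Here $L_l$ is a differential
operator on $W$, independent of $K$, which lowers the degree of
homogeneity by $l$, and
\begin{equation}\label{e:L0}
L_0k=\cL_Xk+i(p_\sub\,k-k\,p'_\sub).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e:product} and \eqref{e:reduce}, the symbols of $PK$ and
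$KP$ are obtained from $k$ by series of homogeneous differential
operators, so we need only the two leading orders. Write
$\rho_{y\eta}=\partial_y\cdot\partial_\eta\rho$, and let
$c=p_\sub+\frac1{2i}(\dv_xv+\rho_{y\eta})$ be the degree zero term of
the symbol of $P$ at $\xi=0$. We may take $a=k$ near $y=y'$. Modulo
order $m-1$, the symbol of $PK$ is
\[
\rho k-iv\cdot\partial_xk-i\rho_\eta\cdot\partial_yk+ck .
\]
The leading term of the amplitude of $KP$ is $\rho(y',\eta)k$, which
\eqref{e:reduce} turns into $\rho k-i\partial_\eta\cdot(\rho_yk)$. The
next terms contribute $i\dv_{x'}(v'k)+i\rho_{y\eta}k+kc'$. So, modulo
order $m-1$, the symbol of $KP$ is
\[
\rho k-i\rho_y\cdot\partial_\eta k+i\dv_{x'}(v'k)+kc' .
\]
The terms $\rho k$ cancel in the commutator, and we get
$L_0k=Xk+(\dv_{x'}v')k+i(ck-kc')$. Substituting the values of $c$ and
$c'$ gives \eqref{e:L0}.
\end{proof}

\subsection{Comparison of the square roots}

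\begin{prop}\label{p:key}
Let $K\in\Psi^m_W$ with $m\leq-1$. Then $K(t)$ maps $L^2$ into
$\Dom\Lambda$, and on $\Dom\Lambda$ the difference
$[\Lambda,K]-[P,K]$ agrees with a negligible family.
\end{prop}

\begin{proof}
Let $e_j$ be an orthonormal basis of $L^2$ with $Pe_j=\lambda_je_j$.
Put $R=\Lambda-P$ and $S=A-P^2$. The operator $R$ maps $C^\infty$ into
$\cH^\infty$, and $\Lambda R+RP=S$ on $C^\infty$. Apply this identity
to $Ke_j$. Since $PKe_j=\lambda_jKe_j+[P,K]e_j$, we obtain
\[
(\Lambda+\lambda_j)RKe_j=SKe_j-R[P,K]e_j .
\]
As $\Lambda\geq0$, it follows that
\begin{equation}\label{e:gain}
\|RKe_j\|_r\leq\lambda_j^{-1}
\bigl(\|SKe_j\|_r+\|R[P,K]e_j\|_r\bigr).
\end{equation}

Fix an even $r\geq0$. We claim that for every $N\geq0$ and every
$K\in\Psi^m_W$
\begin{equation}\label{e:decay}
\|RK(t)e_j\|_r=O(\lambda_j^{r+2-N})\quad\text{uniformly in }t.
\end{equation}
For smooth $u$, ellipticity of $P$ gives
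\[
\|Ru\|_r\leq\|A^{r/2+1}u\|+\|A^{r/2}Pu\|\leq C\|P^{r+2}u\|.
\]
Moreover, $P^{r+2}KP^{-r-2}$ is bounded by Lemma~\ref{l:product} and
(a). This proves the case $N=0$. Now assume the claim for some $N$.
The operator $SK$ is smoothing by Lemma~\ref{l:product}, so
$\|SKe_j\|_r=\lambda_j^{-l}\|A^{r/2}SKP^le_j\|=O(\lambda_j^{-l})$ for
all $l$. By Lemma~\ref{l:comm}, the induction hypothesis applies to
$[P,K]$. Thus \eqref{e:gain} gives the claim for $N+1$.

Consider the series of smooth families of rank one operators
\[
T(t)=\sum_j(\,\cdot\,,e_j)\,RK(t)e_j .
\]
Multiplied by $\Lambda^r$ on both sides, its $j$th term has trace norm
$\|e_j\|_r\|RK(t)e_j\|_r$. We have $\|e_j\|_r=O(\lambda_j^r)$, and
$\sum\lambda_j^{-2n}<\infty$ because $P^{-n}$ is a Hilbert--Schmidt
operator. So \eqref{e:decay}, applied to $K$ and its $t$-derivatives,
shows that $T$ is negligible.

On the span of the $e_j$ we have $\Lambda K=PK+T$. Since $K$, $PK$ and
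$T$ are bounded and $\Lambda$ is closed, $K$ maps $L^2$ into
$\Dom\Lambda$ and the identity holds on $L^2$. In the same way,
$\Lambda K^*=PK^*+T_1$ with $T_1$ negligible. Hence
$K\Lambda=KP+T_1^*$ on $\Dom\Lambda$, and
$[\Lambda,K]-[P,K]=T-T_1^*$ there.
\end{proof}

\subsection{The case of one chart}

\begin{prop}\label{p:local}
Let $K$ be an elementary operator of order $m$ in $W$ with
microsupport $Z$. Let $J\ni0$ be a compact interval such that
$F_{-t}(Z)\subset W$ for $t\in J$. Then there is a family $K(t)$ in
$\Psi^m_W$, with microsupport in $F_{-t}(Z)$, such that
$\Phi_t(K)-K(t)$ is negligible on $J$. Under the assumptions of
Theorem~\textup{\ref{t:main}(2)}, its principal symbol is the
pull-back by $F_t$ of that of $K$.
\end{prop}

\begin{proof}
Suppose first that $m\leq-1$. Let $\sum k_j$ be the complete symbol of
$K$. Solve successively the equations
\[
\partial_tk_j(t)=L_0k_j(t)+\sum_{l=1}^jL_lk_{j-l}(t),\qquad
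k_j(0)=k_j .
\]
By \eqref{e:L0}, these are linear ordinary differential equations
along the curves $t\mapsto F_{-t}(w)$, which stay in $W$ for $w$ in a
conic neighborhood of $Z$. By induction on $j$, the solutions vanish
for $w\notin Z$. Extended by zero, $k_j(t)$ is thus smooth on
$J\times W$, homogeneous of degree $m-j$ and supported in $F_{-t}(Z)$.
In the situation of Theorem~\ref{t:main}(2) we have $L_0=\cL_X$, so
$k_0(t)=F_t^*k_0$.

Take a family $K(t)$ in $\Psi^m_W$ with complete symbol $\sum k_j(t)$.
Adding a smoothing operator, we arrange that $K(0)=K$. By
Lemma~\ref{l:comm}, $\partial_tK(t)-i[P,K(t)]$ is a smooth family of
smoothing operators. Hence, by Proposition~\ref{p:key},
\[
T(t)=\partial_tK(t)-i[\Lambda,K(t)]
\]
is negligible. For $u\in\Dom\Lambda$, the derivative of
$\Phi_{-t}(K(t))u$ is $\Phi_{-t}(T(t))u$. Therefore
\[
K(t)-\Phi_t(K)=\Phi_t\Bigl(\int_0^t\Phi_{-\tau}(T(\tau))\,d\tau\Bigr),
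\]
and this family is negligible.

For arbitrary $m$, choose $N$ with $m-2N\leq-1$ and put
$\hat K=KP^{-2N}$. Since $P^{2N}-A^N$ vanishes near $\tilde N^*\cF$,
Lemma~\ref{l:product} gives
\begin{equation}\label{e:order}
K=\hat KA^N+C,\qquad C\text{ smoothing}.
\end{equation}
In particular, $K$ maps $\Dom\Lambda^{2N}$ continuously into $L^2$.
Apply the first case to $\hat K$ and set $K(t)=\hat K(t)A^N$. Then
\[
\Phi_t(K)-K(t)=\bigl(\Phi_t(\hat K)-\hat K(t)\bigr)\Lambda^{2N}
+\Phi_t(C)
\]
is negligible. The assertions on the microsupport and the principal
symbol carry over, since right multiplication by $P^{-2N}$ and $A^N$
does not enlarge the former and multiplies the latter by the
$F_t$-invariant functions $\rho^{-2N}$ and $\rho^{2N}$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By a partition of unity in $t$, it suffices to construct $K(t)$ near
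an arbitrary time $t_*$. If $K$ is smoothing, take $K(t)=0$. By
linearity we may therefore assume that $K$ is elementary, with
microsupport $Z$.

Let $w\in Z$. The Lebesgue number lemma, applied to a compact piece of
the orbit of $w$, gives $\varepsilon>0$, an integer
$N>|t_*|/\varepsilon$ and charts $W_0,\dots,W_N$ such that, with
$t_l=lt_*/N$,
\begin{equation}\label{e:charts}
F_{-t}(w)\in W_l\quad\text{for }|t-t_l|\leq\varepsilon,\quad
l=0,\dots,N.
\end{equation}
The same data serve for a conic neighborhood of $w$. Splitting the
complete symbol of $K$ by a finite homogeneous partition of unity, we
may assume that \eqref{e:charts} holds for all $w\in Z$.

Suppose that $K_l$ is an elementary operator of order $m$ with
microsupport in $F_{-t_l}(Z)$ and that
$\Phi_{t_l}(K)-K_l\in\cL^1(\cH^{-\infty},\cH^\infty)$. For $l=0$ we
take $K_0=K$. By property (b), we can write $K_l$ in the chart $W_l$,
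up to a smoothing operator. Proposition~\ref{p:local} then gives a
family $K_l(\tau)$, $|\tau|\leq\varepsilon$, for which
\[
\Phi_{t_l+\tau}(K)-K_l(\tau)
=\Phi_\tau\bigl(\Phi_{t_l}(K)-K_l\bigr)
+\bigl(\Phi_\tau(K_l)-K_l(\tau)\bigr)
\]
is negligible. Let $K_{l+1}$ be the elementary part of $K_l(t_*/N)$
and repeat. The last family, $K(t)=K_N(t-t_*)$, proves (1) for
$|t-t_*|\leq\varepsilon$. Under the assumptions of (2), the same
induction shows that $K_l(\tau)$ has principal symbol
$F_\tau^*F_{t_l}^*k=F_{t_l+\tau}^*k$. This completes the proof.
\end{proof}

\begin{rem}
The assumptions of (2) served only to remove the last term of
\eqref{e:L0}. Without them, the proof shows that the principal symbol
of $K(t)$ solves $\partial_tk=L_0k$, the transport law studied in
\cite{dirac}.
\end{rem}

\end{document}
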